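\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\widehat D}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Real cactus flower spaces of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a real hyperplane arrangement with a building set we attach a cactus flower space. For the braid arrangement it is the space $\overline F_n$ of Ilin, Kamnitzer, Li, Przytycki and Rybnikov. We prove that the real locus is always an explicit cube complex, and that it can be aspherical only if the building set is flag. The converse holds for simplicial arrangements, and more generally for clean ones.

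For a finite Coxeter group, the equivariant fundamental group is a virtual cactus group, and the real locus is aspherical exactly when all components have type $A$, $B$, $F_4$ or $I_2(m)$. For a graph, it is aspherical exactly when the graph is chordal. We also show that for arbitrary arrangements, asphericity is not determined by the lattice of flats and the building set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cactus flower space}
Ilin, Kamnitzer, Li, Przytycki and Rybnikov \cite{IKLPR} compactified the space $F_n$ of $n$ distinct points on a line, up to translation. Their space $\overline F_n$ lies over the matroid Schubert variety $\overline{\mathfrak t}_n$ of the braid arrangement. They proved that $\overline F_n(\R)$ is aspherical, with $S_n$-equivariant fundamental group the virtual cactus group $vC_n$ \cite[Theorem 1.1]{IKLPR}. They proposed an analogue for other arrangements as future work \cite[\S 1.6]{IKLPR}.

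Here we define such an analogue and study how far the theorem extends. Let $\Phi$ be a real central arrangement, given by its linear forms, and let $\G$ be a building set in the sense of De Concini--Procesi \cite{dCP}. In Section \ref{se:space} we construct a projective variety $\overline F(\Phi,\G)$. For the minimal building set we write $\overline F(\Phi)$; in type $A_{n-1}$ this is $\overline F_n$.

\subsection{Real locus}
Put $X=\overline F(\Phi,\G)(\R)$. Our first result needs no hypothesis (Theorem \ref{th:homeo} and Corollary \ref{co:pi1}).

\begin{thm}
The space $X$ is homeomorphic to an explicit cube complex $\D$ with one vertex. In particular, $\pi_1(X)$ has an explicit presentation.
\end{thm}

The building set $\G$ is \textbf{flag} if every pairwise nested subset is nested. The arrangement is \textbf{clean} if a choice of signs for its hyperplanes comes from a chamber as soon as it does so on every rank two flat. By Yoshinaga \cite[Theorem 5.1]{Y}, every real arrangement with aspherical complexified complement is clean. We prove the following criterion (Theorems \ref{th:nec} and \ref{th:suff}, with Lemma \ref{le:clean}).

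\begin{thm}\label{th:B}
If $X$ is aspherical, then $\G$ is flag. Suppose in addition that $\Phi$ is simplicial or clean, or that $\G$ is maximal. Then:
\begin{enumerate}
\item $X$ is aspherical if and only if $\G$ is flag.
\item If $\G$ is not flag, let $k\ge3$ be the least size of a pairwise nested set which is not nested. Then $\pi_i(X)=0$ for $2\le i\le k-2$, and $\pi_{k-1}(X)\ne0$.
\item In either case, $\pi_1(X)$ acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex.
\end{enumerate}
\end{thm}

The maximal building set is flag, so it gives an aspherical space for every real arrangement.

\subsection{Root systems and graphs}
For a finite Coxeter group $W$, we define a virtual cactus group $vC_W$, generated by $W$ and the cactus group of $W$. The statement about the fundamental group extends to every type, but asphericity does not (Theorems \ref{th:vC} and \ref{th:types}).

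\begin{thm}
Let $\Phi$ be the root system of $W$. Then $\pi_1^W(\overline F(\Phi)(\R))\cong vC_W$. The space $\overline F(\Phi)(\R)$ is aspherical if and only if every component of $W$ has type $A_n$, $B_n$, $F_4$ or $I_2(m)$. In type $D_4$ it has $\pi_2=0$ and $\pi_3\ne0$. In all remaining irreducible types it has $\pi_2\ne0$.
\end{thm}

We also show that $\overline F(\Phi)(\R)$ is aspherical for every supersolvable arrangement, and that for a graphic arrangement it is aspherical exactly when the graph is chordal (Corollary \ref{co:graph}).

\subsection{Limits of the criterion}
One would like Theorem \ref{th:B}(1) to hold for all arrangements. This is false, and no other condition on the lattice and building set can replace flagness (Theorem \ref{th:pencils}).

\begin{thm}\label{th:D}
There is an arrangement of six planes in $\R^3$ whose minimal building set is flag and for which $\overline F(\Phi)(\R)$ is not aspherical. There are also two arrangements of six planes, with the same lattice of flats and the same building set, such that $X$ is aspherical for exactly one of them.
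\end{thm}

The second example uses a non-minimal building set. We do not obtain an exact criterion in terms of the oriented matroid for arrangements which are not clean. We also do not treat the asphericity of the matroid Schubert variety itself.

\subsection{Related work}
Our cube complex and the analysis of its link generalize \cite[\S 8]{IKLPR}, which builds on Davis--Januszkiewicz--Scott \cite{DJS}. For matroid Schubert varieties, Jiang and Li identified the real locus with a quotient of a zonotope and obtained virtual Weyl groups as equivariant fundamental groups \cite{J}. He--Simpson--Xie \cite{HSX} found a regular cell structure on the same real locus, and our cells are the analogue of theirs. The nested complex of a single chamber has been studied in \cite{Ga,BEPV,MPP}. Liu--Yamagata \cite{LY} use cleanness to verify Gromov's condition for a different cube complex, built on the graph of chambers.

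\section{Some combinatorics}

\subsection{Building sets}
Let $V$ be a finite-dimensional real vector space. Let $\Phi\subset V^*\setminus\{0\}$ be a finite spanning set with $\Phi\cap\R\alpha=\{\pm\alpha\}$ for all $\alpha\in\Phi$. We call its elements \textbf{roots}, without assuming any root system axioms. We write $V^\circ$ for the complement of their kernels.

A \textbf{flat} is a subspace $F\subset V^*$ spanned by roots, and $\Phi_F=\Phi\cap F$. For $v\in F^*$, let $Z(v)$ be the flat spanned by the roots of $F$ which vanish on $v$. A \textbf{decomposition} is a direct sum $F=F_1\oplus\dots\oplus F_k$ of non-zero flats with $\Phi_F=\bigsqcup\Phi_{F_i}$. A non-zero flat is \textbf{irreducible} if it has no decomposition with $k\geq2$.

The following notions are from \cite{dCP}. A \textbf{building set} is a set $\G$ of non-zero flats such that, for each flat $F$, the maximal members of $\G$ inside $F$ form a decomposition of $F$. They are called the \textbf{factors} of $F$. The minimal building set consists of the irreducible flats, and the maximal one of all non-zero flats. A set $\N\subset\G$ is \textbf{nested} if each antichain in $\N$ is the set of factors of its sum.

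For a nested set $\N$, let $\Sigma\N$ be the sum of its members. For $G\in\N$, let $G^-$ be the sum of the members properly contained in $G$. Incomparable members meet in $0$, and $G^-\ne G$. Thus the \textbf{layers} $\Phi_G\setminus G^-$ are non-empty and partition $\Phi_{\Sigma\N}$.

\begin{lem}\label{le:nested}
\begin{enumerate}
\item A subset of $\G$ is nested if and only if none of its antichains with at least two elements has its sum in $\G$.
\item Start with the factors of a flat $Z$. For each flat $G$ obtained, choose a flat $Z_G\subsetneq G$, add its factors, and continue. The result is nested, with $\Sigma\N=Z$ and $G^-=Z_G$. Every nested set arises in this way.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Necessity is clear. Conversely, each factor of the sum of an antichain is the sum of the members it contains. By hypothesis it contains only one.

(2) Suppose an antichain with at least two elements has sum $H\in\G$. Then $H$ lies in a factor of $Z$, so there is a smallest $G\in\N$ containing $H$. The members of the antichain lie properly in $G$, hence in $Z_G$. So $H$ lies in a factor of $Z_G$, contradicting the choice of $G$. The other assertions follow from the definitions.
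\end{proof}

\subsection{Positive systems}
A \textbf{positive system} is a set $A=\{\alpha\in\Phi_F:\alpha(v)>0\}$, where $F$ is a flat and $v\in F^*$ has $Z(v)=0$. Its span $\spn A$ is $F$, and it generates a pointed cone $K_A$. We call $A$ \textbf{full} if $\spn A=V^*$. A full positive system $B$ corresponds to a chamber $C_B\subset V$.

A flat $H$ is \textbf{facial} for $A$ if $H=Z(v)$ for some $v\in\spn A^*$ which is non-negative on $A$. Equivalently, $H$ is the span of a face of $K_A$. We then call the positive system $A\cap H$ a \textbf{face} of $A$. We use two elementary facts.
\begin{itemize}
\item[(F1)] The faces of a face $A'$ of $A$ are the faces of $A$ contained in $A'$. Every positive system is a face of a full one.
\item[(F2)] For a decomposition $F=\bigoplus F_i$, the positive systems with span $F$ are the unions of positive systems $A_i$ with span $F_i$. Their faces are the unions of faces of the $A_i$.
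\end{itemize}

The \textbf{flip} $r_H$ negates those elements of a set of roots which lie in $H$. If $H$ is facial for $A$, then $r_HA$ is a positive system. Indeed, for $v$ as above and $v'$ positive on $A$, the vector $v-\varepsilon v'$ is positive on $r_HA$ for small $\varepsilon>0$.

A nested set is \textbf{adapted} to $A$ if the sum of each of its subsets is facial for $A$.

\begin{lem}\label{le:adapted}
A nested set $\N$ is adapted to $A$ if and only if there are vectors
\begin{equation}\label{eq:witness}
\begin{aligned}
&y\in\spn A^*, && y\ge0\text{ on }A, && Z(y)=\Sigma\N,\\
&v_G\in G^*, && v_G\ge0\text{ on }A\cap G, && Z(v_G)=G^-\qquad(G\in\N).
\end{aligned}
\end{equation}
In this case $\N$ is also adapted to $r_HA$ for every $H\in\N$.
\end{lem}

\begin{proof}
Necessity follows from (F1). For sufficiency, start with the antichain of maximal members, whose sum is facial. Any other antichain is reached by repeatedly deleting a member or replacing a member $G$ by the factors of $G^-$. By (F1) and (F2), each step keeps the sum facial. For the last assertion, replace $v_G$ by $-v_G$ whenever $G\subset H$.
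\end{proof}

The flips at the members of $\N$ commute, and together they change the signs of the layers independently. So the orbit of $A$ has $2^{|\N|}$ elements.

\subsection{The nested fan}
Fix $A$ and put $\rho_H=\sum_{\alpha\in A\cap H}\alpha$ for each facial flat $H$. The next lemma is a form of the known realization of facial nested complexes by subdivision (compare \cite{MPP}).

\begin{lem}\label{le:fan}
Every $\xi\in K_A$ has a unique expression $\sum_{G\in\N}u_G\rho_G$ with $\N$ adapted to $A$ and all $u_G>0$.
\end{lem}

\begin{proof}
We use induction on $\dim\spn A$. In any such expression, $\xi$ is a strictly positive combination of the face $A\cap\Sigma\N$. So this face is determined by $\xi$, and we may assume that $\xi$ is interior to $K_A$ and $\Sigma\N=\spn A$. By (F2) and Lemma \ref{le:nested}(2), we can treat the factors separately, so assume $H=\spn A\in\G$.

Then $H\in\N$, and $u_H$ must be the unique positive number for which $\xi-u_H\rho_H$ lies on the boundary of $K_A$. Apply induction to this boundary point. Adding $H$ to the resulting set keeps it nested and adapted.
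\end{proof}

Thus the adapted sets index a simplicial fan with support $K_A$. For an adapted set $\N$, let $R_\N$ be the span of the $\rho_G$ with $G\in\N$. The cones containing the cone of $\N$ project to a simplicial fan in $\spn A/R_\N$, the \textbf{star} of $\N$. Its support is the image $\overline K_A$ of $K_A$.

\section{The cactus flower space}\label{se:space}

\subsection{Definition}
For $G\in\G$, let $\mathbb B_G$ be the blowup of $(\PP^1)^{\Phi_G}$ at the origin. Evaluating the roots gives a map $V^\circ\to\mathbb B_G$.

\begin{defn}
The \textbf{cactus flower space} $\overline F(\Phi,\G)$ is the Zariski closure of $V^\circ$ in $\prod_{G\in\G}\mathbb B_G$. We write $X$ for its real locus, with the classical topology.
\end{defn}

Each line $\R\alpha$ belongs to $\G$, so each root extends to a morphism $y_\alpha:\overline F(\Phi,\G)\to\PP^1$. Together these give a birational morphism onto the matroid Schubert variety.

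\begin{prop}
For the root system $A_{n-1}$ and the minimal building set, $\overline F(\Phi,\G)\cong\overline F_n$.
\end{prop}

\begin{proof}
Here $\G$ is indexed by the subsets $I\subset[n]$ with $|I|\ge2$, and the corresponding $G^*$ is $\mathfrak t_I=\R^I/\R$. For a set partition $\mathcal S$, let $U_{\mathcal S}\subset\overline{\mathfrak t}_n$ be the open set where $y_{ij}\ne\infty$ within parts and $y_{ij}\ne0$ between parts.

By \cite[\S 4.3, \S 6.1]{IKLPR}, the part of $\overline F_n$ over $U_{\mathcal S}$ is reduced, contains $F_n$ densely, and is closed in $U_{\mathcal S}\times\prod\PP(\mathfrak t_I)$, where $I$ runs over the subsets lying within a part. Our space has the same description. Indeed, for such $I$ the coordinates of $\mathbb B_I$ are finite over $U_{\mathcal S}$, while for all other $I$ the image of $U_{\mathcal S}$ misses the centre of the blowup. The resulting isomorphisms are the identity on $F_n$, so they glue.
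\end{proof}

\subsection{Real points}
Let $x\in X$, and let $F$ be the span of the roots with $y_\alpha(x)\ne\infty$. By density, a relation $\beta=\sum c_i\alpha_i$ gives $y_\beta=\sum c_iy_{\alpha_i}$ wherever all the $y_{\alpha_i}$ are finite. So all roots of $F$ are finite at $x$, and they define a vector $y\in F^*$.

If $G\in\G$ is not contained in $F$, the component of $x$ in $\mathbb B_G$ is determined by the $y_\alpha$. If $G\subset F$, it also records a line $\ell_G$. Again by density,
\[
y|_G\in\ell_G\subset G^*,\qquad \ell_G|_H\subset\ell_H\quad\text{for }H\subset G\text{ in }\G.
\]
Apply Lemma \ref{le:nested}(2) with $Z=Z(y)$ and $Z_G=Z(v_G)$, where $v_G$ spans $\ell_G$. This gives a nested set $\N$.

\begin{prop}\label{pr:points}
This construction is a bijection from $X$ to the set of tuples $(F,\N,y,(\R v_G)_{G\in\N})$, where $F$ is a flat, $\N$ is nested, $y\in F^*$ has $Z(y)=\Sigma\N$, and $v_G\in G^*$ has $Z(v_G)=G^-$.
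\end{prop}

\begin{proof}
Let $H\in\G$ lie in $F$. If $H\not\subset\Sigma\N$, then $y|_H$ spans $\ell_H$. Otherwise let $G$ be the smallest member of $\N$ containing $H$. Then $H\not\subset G^-$, so $v_G|_H$ spans $\ell_H$. This proves injectivity.

Given a tuple, choose $v_\infty\in V$ with $Z(v_\infty)=F$ and a lift $\tilde y\in V$ of $y$. Lift each $v_G$ to $\tilde v_G\in V$ vanishing on the members of $\N$ incomparable with $G$. This is possible because the sum of $G$ and the maximal such members is direct. Let $d(G)\ge1$ be the number of members containing $G$, and put
\begin{equation}\label{eq:curve}
v(t)=t^{-1}v_\infty+\tilde y+\sum_{G\in\N}t^{d(G)}\tilde v_G .
\end{equation}
As $t\to0^+$, the roots outside $F$ tend to infinity, $v(t)|_F\to y$, and $t^{-d(G)}v(t)|_G\to v_G$. So $v(t)\in V^\circ$ for small $t$, and the limit of this rational curve in $X$ has the given tuple.
\end{proof}

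Our base point is the unique point with $F=0$.

For a flat $H$, let $X_H$ be the real locus associated with $\Phi_H$ and $\{G\in\G:G\subset H\}$. It is the product of the $X_G$ over the factors $G$ of $H$. Forgetting components gives a map $\pr_H:X\to X_H$. By Proposition \ref{pr:points}, it restricts to a bijection, hence a homeomorphism, on the compact set of points with $F\subset H$. In this way we regard $X_H$ as a retract of $X$.

\section{The cube complex}

\subsection{Definition}
For a positive system $A$, put
\[
Q_A=\{u\in[0,\infty]^{\G}:\supp u\text{ is nested and adapted to }A\}.
\]
Let $\D$ be the quotient of $\bigsqcup_AQ_A$ by the relations
\[
(A,u)\sim(A\cap\Sigma\supp u,\,u),\qquad (A,u)\sim(r_GA,u)\ \text{ if }u_G=\infty .
\]
These relations preserve $u$, so each $Q_A$ embeds in $\D$.

A \textbf{corner} is a pair $(A,\N)$ with $\N$ adapted to $A$ and $\Sigma\N=\spn A$. It gives a subcube $[0,\infty]^{\N}$. The $2^{|\N|}$ subcubes in an orbit of the flips fit together into a cube, whose centre has all coordinates infinite. The first relation attaches the facets of this cube to smaller cubes. So $\D$ is a cube complex with the single vertex $u=0$.

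\begin{eg}
In type $A_{n-1}$ with the minimal building set, a corner is an unordered planar forest labelled by $[n]$. The substitution $t_G=e^{-u_G}$ identifies $\D$ with the complex $\widehat D_n$ of \cite{IKLPR}.
\end{eg}

\subsection{The link}
The simplices of the vertex link $L$ are the corners with $\N\neq\emptyset$. Its vertices are therefore the positive systems with span in $\G$. The corner $(A,\N)$ has the distinct vertices $A\cap G$ for $G\in\N$, and they determine it. So $L$ is a simplicial complex.

Call two members of $\G$ \textbf{independent} if they are incomparable and form a nested set. By (F2), two vertices of $L$ are adjacent exactly when one is a proper face of the other or their spans are independent. To describe the higher simplices we use the following condition on $(\Phi,\G)$.
\begin{itemize}
\item[$(*)$] If all factors of a flat $H$ are facial for a positive system $A$, then $H$ is facial for $A$.
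\end{itemize}

\begin{lem}\label{le:clique}
Assume $(*)$. A clique in $L$ is a simplex if and only if the spans of its members form a nested set.
\end{lem}

\begin{proof}
Suppose the spans form a nested set $\N$, and let $A$ be the union of the maximal members of the clique. By (F2), $A$ is a positive system with span $\Sigma\N$, and the clique consists of the $A\cap G$. For $G\in\N$, the factors of $G^-$ are facial for $A\cap G$, so $G^-$ is facial by $(*)$. By Lemma \ref{le:adapted}, $(A,\N)$ is a corner. The converse is clear.
\end{proof}

In our notation, $\Phi$ is clean if the following holds. Let $B$ contain one root from each pair $\pm\alpha$, and suppose that $B$ meets every two-dimensional flat in a positive system. Then $B$ is a positive system.

\begin{lem}\label{le:clean}
Condition $(*)$ holds if $\G$ is maximal, if $\Phi$ is simplicial, or if $\Phi$ is clean.
\end{lem}

\begin{proof}
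If $\G$ is maximal, each non-zero flat is its own only factor. In the other cases we may assume by (F1) that $A$ is full. If $K_A$ is simplicial, then any sum of facial flats is spanned by extreme rays, and so is facial.

Let $\Phi$ be clean. Take any positive system $A'$ with span $H$, and put $B=(A\setminus H)\cup A'$. Let $E$ be a two-dimensional flat. If $E\subset H$, then $B\cap E=A'\cap E$. Otherwise $E\cap H$ contains at most one pair of roots, so $B\cap E$ equals $A\cap E$ or $(r_GA)\cap E$ for some factor $G$ of $H$. In all cases $B\cap E$ is a positive system, and hence so is $B$.

It follows that the convex set $\{v|_H: v>0\text{ on }A\setminus H\}$ meets every chamber in $H^*$. It therefore meets every open orthant defined by a basis of roots of $H$, and so it contains $0$. This says that $H$ is facial.
\end{proof}

\section{Homeomorphism between the cube complex and the real locus}

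The homeomorphism in \cite{IKLPR} uses the gaps between consecutive points as coordinates on a chamber. A non-simplicial chamber has no such coordinates. We instead show that $X$ and $\D$ are regular CW complexes with the same face poset.

\subsection{Cells}
Let $\N$ be adapted to $A$. Define
\[
e_D(A,\N)=\{(A,u)\in\D:\ \Sigma\supp u=\spn A,\ u^{-1}(\infty)=\N\}.
\]
Let $e_X(A,\N)\subset X$ consist of the points $(\spn A,\N,y,(\R v_G))$ with $y$ and $v_G$ as in \eqref{eq:witness}.

In both spaces, two labels give the same set if they differ by flips at members of $\N$, and disjoint sets otherwise. For $X$, this is because a point determines $A$ outside $\Sigma\N$, and determines it up to sign on each layer. The sets $e_D$ clearly cover $\D$. The sets $e_X$ cover $X$: take $A$ to be the set of roots of $F$ which are positive on \eqref{eq:curve} for small $t$, and use Lemma \ref{le:adapted}.

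\begin{lem}\label{le:regular}
The sets $e_D(A,\N)$ are the cells of a regular CW structure on $\D$. The map $u\mapsto\sum_{G\notin\N}u_G\rho_G$ identifies $e_D(A,\N)$ with the interior of $\overline K_A\subset\spn A/R_\N$.
\end{lem}

\begin{proof}
The second statement follows from Lemma \ref{le:fan}. In particular the cell has dimension $\dim\spn A-|\N|$.

The closed set $\{u\in Q_A:u_G=\infty\text{ for }G\in\N\}$ is the union of $e_D(A,\N)$ and cells of smaller dimension. Rescale $[0,\infty]$ to $[0,1]$ in the coordinates outside $\N$. The same map then identifies this set with the part of $\overline K_A$ where all coordinates in the star are at most $1$. The maximum of these coordinates is continuous, homogeneous, and positive away from $0$. Radial rescaling therefore identifies the set with the intersection of $\overline K_A$ and a Euclidean ball. This is a convex body, and its interior corresponds to $e_D(A,\N)$.
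\end{proof}

Fix a full positive system $B$. The set $Q_B$ is the disjoint union of the $e_D(A,\N)$, where $A$ is a face of $B$ and $\N$ is adapted to $A$.

\begin{lem}\label{le:tile}
The closure $\overline C_B\subset X$ is the disjoint union of the $e_X(A,\N)$ over the same labels.
\end{lem}

\begin{proof}
For a point of such a cell, choose $v_\infty\ge0$ on $B$. Then \eqref{eq:curve} lies in $C_B$ for small $t>0$.

Conversely, let $v_n\in C_B$ converge to $x$, and put $A=B\cap F$. Suppose $\beta\in B$ lies in the smallest face of $K_B$ containing $A$. Then $c\sum_{\alpha\in A}\alpha-\beta\in K_B$ for large $c$, so $\beta(v_n)$ is bounded and $\beta\in A$. Thus $A$ is a face of $B$. The inequalities in \eqref{eq:witness} follow by taking limits.
\end{proof}

\subsection{A gradient map}
The next lemma is the convexity argument familiar from toric moment maps.

\begin{lem}\label{le:legendre}
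Let $\alpha_1,\dots,\alpha_m$ be non-zero forms spanning $U^*$, and suppose $C=\{v\in U:\text{all }\alpha_i(v)>0\}$ is non-empty.
\begin{enumerate}
\item The map $v\mapsto\sum\log(1+1/\alpha_i(v))\,\alpha_i$ is a bijection from $C$ to the interior of the cone generated by the $\alpha_i$.
\item The map $v\mapsto-\sum\log(\alpha_i(v))\,\alpha_i$ is a bijection from $C$ to $U^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Each map is the gradient of $\sum h(\alpha_i(v))$, with $h(t)=(1+t)\log(1+t)-t\log t$ or $h(t)=t-t\log t$. These sums are strictly concave, so the maps are injective.

For $\xi$ in the stated target, $\sum h(\alpha_i(v))-\xi(v)$ tends to $-\infty$ as $v\to\infty$ in the closed cone. So it attains a maximum. Since $h'(0^+)=+\infty$, the maximum lies in $C$, and there the map takes the value $\xi$.
\end{proof}

For $y$ and $v_G$ as in \eqref{eq:witness}, put $Z=\Sigma\N$ and
\begin{equation}\label{eq:mu}
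\mu(y,(v_G))=\sum_{\alpha\in A\setminus Z}\log\Big(1+\frac1{\alpha(y)}\Big)\alpha-\sum_{G\in\N}\ \sum_{\alpha\in(A\cap G)\setminus G^-}\log(\alpha(v_G))\,\alpha .
\end{equation}

\begin{lem}\label{le:cellbij}
The map $\mu$ induces a bijection from $e_X(A,\N)$ to the interior of $\overline K_A\subset\spn A/R_\N$.
\end{lem}

\begin{proof}
We solve $\mu=\xi$ one layer at a time. Modulo $Z$, Lemma \ref{le:legendre}(1) gives a unique $y$ if $\xi\in\operatorname{int}K_A+Z$, and no solution otherwise. After subtracting the first sum, the remainder lies in $Z$, which is the direct sum of the maximal $G\in\N$. Its $G$-component modulo $G^-$ determines a unique $v_G$, by Lemma \ref{le:legendre}(2). Subtract the corresponding term and continue with the factors of $G^-$. Hence $\mu$ is a bijection onto $\operatorname{int}K_A+Z$.

This set equals $\operatorname{int}K_A+R_\N$, since $\rho_Z\in R_\N$ is interior to $K_A\cap Z$ in $Z$. Finally, multiplying $v_G$ by $t>0$ changes $\mu$ by $-(\log t)(\rho_G-\rho_{G^-})$, and the vectors $\rho_G-\rho_{G^-}$ form a basis of $R_\N$.
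\end{proof}

Lemmas \ref{le:regular}, \ref{le:tile} and \ref{le:cellbij} give a bijection $\theta:\overline C_B\to Q_B$ which preserves the labels of cells.

\begin{prop}
The map $\theta$ is a homeomorphism.
\end{prop}

\begin{proof}
Both spaces are compact and metrizable, and $C_B$ is dense in $\overline C_B$. So it suffices to prove $\theta(v_n)\to\theta(x)$ when $v_n\in C_B$ converges to $x\in e_X(A,\N)$.

Normalize the vectors of $x$ by $\rho_G(v_G)=1$, and put $c_{G,n}=\rho_G(v_n)$. Then $c_{G,n}\to0$ and $v_n|_G/c_{G,n}\to v_G$. For $\alpha\in A$ in the layer of $G$, this gives
\[
\log(1+1/\alpha(v_n))=-\log c_{G,n}-\log\alpha(v_G)+o(1).
\]
For $\alpha\in B\setminus A$, the left side tends to $0$. Summing over $B$, we obtain
\begin{equation}\label{eq:asym}
\mu(v_n)=\sum_{G\in\N}\lambda_{G,n}\rho_G+\mu(y,(v_G))+o(1),\qquad \lambda_{G,n}=\log\frac{c_{G^+,n}}{c_{G,n}} .
\end{equation}
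Here $G^+$ is the next larger member of $\N$, and $c_{G^+,n}=1$ if $G$ is maximal. Since $v_{G^+}$ and $y$ vanish on $G$, we have $\lambda_{G,n}\to\infty$.

Let $u_{G,n}$, for $G\notin\N$, be the coordinates of $\mu(v_n)$ modulo $R_\N$ in the star of $\N$ in the fan of $B$. Coordinates in a simplicial fan are continuous, so \eqref{eq:asym} gives $u_{G,n}\to\theta(x)_G$. Hence
\[
\mu(v_n)=\sum_{G\notin\N}u_{G,n}\rho_G+\sum_{G\in\N}(\lambda_{G,n}+O(1))\rho_G .
\]
For large $n$, the coefficients are non-negative and their support is adapted to $B$. By Lemma \ref{le:fan} they are the coordinates of $\theta(v_n)$, and they converge to those of $\theta(x)$.
\end{proof}

\begin{thm}\label{th:homeo}
There is a homeomorphism $X\cong\D$ taking each $e_X(A,\N)$ to $e_D(A,\N)$.
\end{thm}

\begin{proof}
By (F1), every cell lies in some $\overline C_B$ or $Q_B$, and its closure can be computed there. So the sets $e_X$ form a regular CW structure with the same face poset as the sets $e_D$. A regular CW complex is homeomorphic to the order complex of its face poset, compatibly with closed cells \cite[\S 4.7]{OM}.
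\end{proof}

\section{Fundamental groups and virtual cactus groups}

\subsection{A presentation}

\begin{cor}\label{co:pi1}
The group $\pi_1(X)$ has one generator $s_A$ for each positive system with $\spn A\in\G$, and the defining relations
\begin{enumerate}
\item $s_As_{-A}=1$,
\item $s_As_B=s_Bs_A$ if $\spn A$ and $\spn B$ are independent,
\item $s_A\,s_{r_{\spn A}B}=s_B\,s_{-A}$ if $A$ is a proper face of $B$.
\end{enumerate}
A linear automorphism $w$ preserving $\Phi$ and $\G$ acts by $s_A\mapsto s_{wA}$.
\end{cor}

\begin{proof}
The directed edge $s_A$ of the cube complex runs out along the subcube of $A$ and back along that of $-A$. Relations (2) and (3) compare the two paths from a corner of a square to the opposite corner.

The automorphism $w$ acts on $X$ and on $\D$, fixes the base points, and permutes the regular cells in the same way. Every loop is homotopic to an edge path in the regular cell structure, so the two actions on $\pi_1$ agree.
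\end{proof}

\subsection{Coxeter groups}
Let $\Phi$ be the root system of a finite Coxeter group $W$, with simple roots $\Pi$, and let $\G$ be minimal. For $I\subset\Pi$, let $w_I$ be the longest element of the corresponding parabolic subgroup.

The \textbf{cactus group} $C_W$ \cite{DJS} has a generator $s_I$ for each non-empty connected $I\subset\Pi$. Its relations are $s_I^2=1$, together with $s_Is_J=s_Js_I$ if $I\cup J$ is disconnected, and $s_Is_J=s_Js_{-w_J(I)}$ if $I\subset J$.

\begin{defn}
The \textbf{virtual cactus group} $vC_W$ is the quotient of $C_W*W$ by the relations $ws_Iw^{-1}=s_{w(I)}$, whenever $w(I)\subset\Pi$.
\end{defn}

For $W=S_n$ this is the group $vC_n$ of \cite{IKLPR}.

\begin{thm}\label{th:vC}
We have $\pi_1^W(X)\cong vC_W$.
\end{thm}

\begin{proof}
Since $W$ fixes the base point, $\pi_1^W(X)=\pi_1(X)\rtimes W$. Let $w_A$ be the element of the reflection group of $\Phi_{\spn A}$ which takes $A$ to $-A$. We change generators to $t_A=s_Aw_A$, so that $wt_Aw^{-1}=t_{wA}$.

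Relation (1) becomes $t_A^2=1$. Independent flats are orthogonal, so (2) becomes $t_At_B=t_Bt_A$. If $A$ is a face of $B$, then $w_AB=r_{\spn A}B$, and
\[
t_At_B=s_A\,s_{r_{\spn A}B}\,w_Aw_B,\qquad t_B\,t_{-w_BA}=s_B\,s_{-A}\,w_Aw_B .
\]
So (3) becomes $t_At_B=t_Bt_{-w_BA}$.

By (F1), $W$ can move any vertex or edge of $L$ to faces of the standard positive system. These faces are the sets $A_I$ of positive roots supported on $I\subset\Pi$, and $wA_I=A_J$ exactly when $w(I)=J$. Eliminating all generators except those of $W$ and the $s_I=t_{A_I}$ gives the presentation of $vC_W$.
\end{proof}

\section{Higher homotopy groups}

From now on, homology and cohomology have coefficients in $\Z/2$.

\subsection{Flagness is necessary}

\begin{lem}\label{le:top}
Let $G\in\G$ have dimension $d$, and let $T_G=\bigcup_{F\subsetneq G}X_F$. There is a class $\xi_G\in H^1(X_G)$ which vanishes on $T_G$ and such that $\xi_G^d$ is the only non-zero element of $H^d(X_G)$.
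\end{lem}

\begin{proof}
The $d$-cells of $X_G$ are the chambers. A $(d-1)$-cell has one of two kinds of label. If it is $(A,\{H\})$ with $\spn A=G$, the cell bounds the chambers of $A$ and $r_HA$. If it is $(A,\emptyset)$ with $\dim\spn A=d-1$, the cell bounds the two chambers whose positive systems have $A$ as a face. Chambers adjacent across a wall share a cell of the first kind. Hence $H_d(X_G)=\Z/2$, generated by the sum of the chambers.

Fix an inner product on $G^*$. Define $X_G\to\PP(G^*\oplus\R)$ by sending $T_G$ to $[0:1]$, and any other point to $[v:(v,y)]$, where $v$ spans $\ell_G$. This is continuous, because $|(v,y)|=|v||y|$ and $|y|\to\infty$ near $T_G$. It maps each chamber homeomorphically onto an open set with no other preimages, so it has degree one modulo $2$. Take $\xi_G$ to be the pullback of the generator of $H^1(\R\PP^d)$.
\end{proof}

\begin{thm}\label{th:nec}
If $X$ is aspherical, then $\G$ is flag.
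\end{thm}

\begin{proof}
Otherwise there is a minimal non-nested set $\{G_1,\dots,G_k\}$ with $k\ge3$. By Lemma \ref{le:nested}(1), it is an antichain whose sum $G$ lies in $\G$. The retract $X_G$ is aspherical.

Let $Y=\prod X_{G_i}$, with its projection $\pr:X_G\to Y$. Let $Y'\subset Y$ be the set where at least one coordinate is the base point. Using the cube complex structures, we see that $Y$ is obtained from $Y'$ by attaching cells of dimension at least $k$.

The flat $F_j=\sum_{i\ne j}G_i$ has the factors $G_i$ with $i\ne j$, and it contains no root of $G_j$. So $\pr$ maps $X_{F_j}$ homeomorphically onto the part of $Y'$ where the $j$th coordinate is the base point. The inverses agree on overlaps and give a section $s:Y'\to T_G$. Since $X_G$ is aspherical and $k\ge3$, it extends to a map $s:Y\to X_G$.

Restriction $H^1(Y)\to H^1(Y')$ is injective. Hence $s^*\pr^*\xi_{G_i}=\xi_{G_i}$ and $s^*\xi_G=0$. Consider $\eta=\prod\xi_{G_i}^{\dim G_i}$, which is non-zero by Lemma \ref{le:top} and the K\"unneth formula. Its degree is at least $d=\dim G$, so $\pr^*\eta$ is $0$ or $\xi_G^d$. In both cases $\eta=s^*\pr^*\eta=0$, a contradiction.
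\end{proof}

\subsection{Filling in the missing cubes}

\begin{thm}\label{th:suff}
Assume $(*)$. Then conclusions \textup{(1)--(3)} of Theorem \ref{th:B} hold.
\end{thm}

\begin{proof}
Let $\mathcal C$ be a clique in $L$, let $A\in\mathcal C$, and put $G=\spn A$. We claim that $r_G\mathcal C=\{r_GB:B\in\mathcal C\}$ is a clique. Its members are positive systems with the same spans as before, so pairs with independent spans remain adjacent. Suppose $B,B'\in\mathcal C$ have comparable spans. Then the spans of $A,B,B'$ contain no antichain of size three, and so they are nested. By Lemma \ref{le:clique} these vertices form a simplex, and its flip is a simplex. This proves the claim.

Let $\Gamma=(\Z/2)^{\G}$, with basis $\mathbf 1_G$. For each $z\in\Gamma$ and each clique $\mathcal C$, including the empty one, take a subcube with one coordinate $u_G\in[0,\infty]$ for each span $G$ in $\mathcal C$. Glue its face $u_G=0$ to the subcube of the corresponding subclique at $z$. Glue its face $u_G=\infty$ to the same face of $(z+\mathbf 1_G,r_G\mathcal C)$.

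These flips commute and act freely, so we obtain a connected cube complex $D^+$ with vertex set $\Gamma$. Every link is the clique complex of $L$. By Gromov's criterion \cite[II.5.20]{BH}, the universal cover of $D^+$ is $\mathrm{CAT}(0)$, and hence contractible.

The cliques which are simplices give a subcomplex $D'$, which is a $\Gamma$-cover of $\D$. It contains the $2$-skeleton of $D^+$. So $\pi_1(\D)$ is the group of lifts of the elements of $\Gamma$ to the universal cover of $D^+$, which proves (3).

By Lemma \ref{le:clique}, a cube lies in $D'$ exactly when its set of spans is nested. If $\G$ is flag, then $D'=D^+$ is aspherical. With Theorem \ref{th:nec}, this proves (1).

For (2), all cubes outside $D'$ have dimension at least $k$. One of them has dimension $k$, because a minimal non-nested set is an antichain, and any choice of positive systems on it is a clique. Thus $(D^+,D')$ is $(k-1)$-connected.

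Consider the relative cochain which is $1$ on every $k$-cube outside $D'$. Opposite facets of a $(k+1)$-cube have the same set of spans, so this is a cocycle modulo $2$. It is not a coboundary, since there are no relative $(k-1)$-cells. Therefore the pair is not $k$-connected. The result follows from $\pi_i(X)\cong\pi_i(D')\cong\pi_{i+1}(D^+,D')$ for $i\ge2$.
\end{proof}

\section{Supersolvable arrangements, graphs and root systems}

In this section $\G$ is minimal. Two irreducible flats are then independent exactly when they form a decomposition of their sum. So $\G$ is flag exactly when every pairwise independent family is a decomposition of its sum.

\subsection{Supersolvable arrangements}
The arrangement is \textbf{supersolvable} if $V=0$, or if there is a flat $H$ of codimension one with the following properties: $\Phi_H$ is supersolvable, and every plane spanned by two roots outside $H$ contains a root of $H$. Examples are the types $A_n$, $B_n$, $I_2(m)$ and the arrangements of chordal graphs \cite{St}.

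The following lemma is essentially known (compare \cite{Co,Fa,Y}), and we include a short proof.

\begin{lem}\label{le:ss}
A supersolvable arrangement is clean, and its minimal building set is flag.
\end{lem}

\begin{proof}
Let $B$ be as in the definition of cleanness. By induction there is $v\in V$ which is positive on $B\cap H$. Let $z\ne0$ vanish on $H$. Suppose $\alpha,\beta\in B$ have $\alpha(z)>0>\beta(z)$. Then $\alpha/\alpha(z)-\beta/\beta(z)$ is a positive combination of $\alpha$ and $\beta$ lying in $H$, so it is a positive multiple of a root in $B\cap H$. Thus $\alpha(v)/\alpha(z)>\beta(v)/\beta(z)$. For $t$ separating these two families of ratios, $v-tz$ is positive on $B$. This proves cleanness.

Next, let $\Psi\subset\Phi$ contain all roots in the span of any one or two of its elements. We claim that $\Psi$ is the set of roots of a flat. By induction $\Psi\cap H=\Phi_F$ for a flat $F$. Suppose there is $\alpha\in\Psi\setminus H$. Each root $\beta\ne\pm\alpha$ outside $H$ spans with $\alpha$ a plane containing a root $\gamma\in H$. The conditions $\beta\in\Psi$, $\gamma\in F$ and $\beta\in F+\R\alpha$ are equivalent, which proves the claim.

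Now let $G_1,\dots,G_k$ be pairwise independent. For any flats $H_i\subset G_i$, the claim applies to $\bigsqcup\Phi_{H_i}$. In particular $\bigsqcup\Phi_{G_i}$ is the set of roots of $\sum G_i$. Enlarging the $H_i$ one dimension at a time gives a strictly increasing chain of flats of length $\sum\dim G_i$. So the sum is direct.
\end{proof}

\begin{cor}\label{co:graph}
If $\Phi$ is supersolvable, then $\overline F(\Phi)(\R)$ is aspherical. If $\Phi$ is graphic, then $\overline F(\Phi)(\R)$ is aspherical if and only if the graph is chordal.
\end{cor}

\begin{proof}
Asphericity follows from Lemmas \ref{le:ss} and \ref{le:clean} and Theorem \ref{th:suff}. A graph which is not chordal has an induced cycle of length at least four. Its edges span pairwise independent lines whose sum is not direct. So $\G$ is not flag, and Theorem \ref{th:nec} applies.
\end{proof}

\subsection{Root systems}
For a reducible root system, $X$ is the product of the spaces of its components. So it is enough to treat the irreducible case.

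\begin{thm}\label{th:types}
The space $\overline F(\Phi)(\R)$ is aspherical in types $A_n$, $B_n$, $F_4$ and $I_2(m)$. In type $D_4$ it has $\pi_2=0$ and $\pi_3\ne0$. In types $D_n$ $(n\ge5)$, $E_6$, $E_7$, $E_8$, $H_3$ and $H_4$ it has $\pi_2\ne0$.
\end{thm}

\begin{proof}
Reflection arrangements are simplicial, so Theorem \ref{th:suff} applies. Types $A_n$, $B_n$ and $I_2(m)$ are flag by Lemma \ref{le:ss}. For the other types, recall that an independent pair is conjugate to the pair of components of a disconnected subdiagram.

In $F_4$, non-adjacent simple roots have different lengths. So any two roots spanning independent lines have different lengths. Given three pairwise independent flats, choose a root in each. These would have three different lengths, which is impossible. Thus $\G$ is flag.

In $D_4$, the independent pairs are the pairs of orthogonal root lines. The irreducible flats of dimension three have type $A_3$, which has no three pairwise orthogonal roots. So every pairwise nested triple is nested. The four roots $\varepsilon_1\pm\varepsilon_2$, $\varepsilon_3\pm\varepsilon_4$ span $V^*$, and hence $k=4$.

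In $D_5$, the irreducible flats $\R(\varepsilon_1-\varepsilon_2)$, $\R(\varepsilon_1+\varepsilon_2)$ and $\spn{\varepsilon_3,\varepsilon_4,\varepsilon_5}$ are pairwise independent and span $V^*$. In $H_3$ there are three pairwise orthogonal roots. Their lines are pairwise independent, because $A_2$ and $I_2(5)$ contain no orthogonal roots. So $k=3$ in both types. Each remaining type has a flat of type $D_5$ or $H_3$, and so also has $k=3$.
\end{proof}

\section{Two pencils of lines}

Let $\dim V=3$, $m\ge2$ and $l\ge0$. In $\R\PP^2$, take lines $a_1,\dots,a_m$ through a point $p$, lines $b_1,\dots,b_m$ through another point $q$, and further lines $c_1,\dots,c_l$. Assume that only the $a_i$ pass through $p$, only the $b_j$ pass through $q$, and all other intersections are double points.

Let $\G$ consist of all non-zero flats except those of the points $a_i\cap b_j$. This is a building set. Its independent pairs are the $\{a_i,b_j\}$, so it is flag. The lattice of flats and its subset $\G$ depend only on $m$ and $l$.

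\begin{thm}\label{th:pencils}
The space $X$ is aspherical if and only if $p$ and $q$ lie in different components of $\R\PP^2\setminus\bigcup c_i$.
\end{thm}

For $m=3$ and $l=0$, the building set is minimal and $X$ is not aspherical. For $m=l=2$ we have six generic lines, and $c_1\cup c_2$ may or may not separate $p$ from $q$. So Theorem \ref{th:D} follows.

\begin{proof}
\emph{The pieces.} Let $T\subset\D$ be the subcomplex $u_{V^*}=0$. Let $S$ be the space of pairs $(B,u)$ with $B$ full, $u\in Q_B$ and $u_{V^*}=0$, taken modulo flips only. There is a natural map $g:S\to T$, and a free involution $B\mapsto-B$ of $S$ with quotient $M$. The coordinate $u_{V^*}$ exhibits $\D$ as the double mapping cylinder of
\[
T\xleftarrow{\ g\ }S\longrightarrow M .
\]

Consider the cell decomposition of the $2$-sphere dual to our great circles. By the definition of the cubes, $S$ is obtained from it by replacing each polygon whose flat lies in $\G$ by a M\"obius band. Let $S_0$ be the complement of the open bands. Its $2$-cells are the squares at the points $a_i\cap b_j$.

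Similarly, $T$ consists of a subcomplex $T_0$ and one M\"obius band for each two-dimensional flat in $\G$. Here $T_0$ is the product of the roses on the $a_i$ and on the $b_j$, wedged with the rose on the $c_i$. Writing $\mathsf F_m$ for the free group, we have $\pi_1(T_0)=(\mathsf F_m\times\mathsf F_m)*\mathsf F_l$. The map $g$ sends an edge path in $S_0$ to the word recording the circles it crosses, and it sends open bands homeomorphically to open bands.

Each band in $T$ is attached along a word $x_1\cdots x_jx_1^{-1}\cdots x_j^{-1}$ in the lines through its point, with suitable orientations. This word has infinite order. So $T$ is a graph of aspherical spaces with $\pi_1$-injective edge maps, and is aspherical \cite[Theorem 1B.11]{Hat}. The closed surfaces $S$ and $M$ are also aspherical.

\emph{Suppose $p$ and $q$ are separated.} By the same theorem, it suffices to prove that $g$ is $\pi_1$-injective.

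Let $\Lambda$ be a component of $S_0$ with its open $c$-edges removed. It is dual to a region of the sphere cut out by the $c_i$, and this region is a disc containing at most one of the four points over $p$ and $q$. So $\pi_1(\Lambda)$ is trivial or is generated by the boundary of one band, and it injects into $\pi_1(T_0)$. An edge path in $\Lambda$ whose word is trivial crosses each circle an even number of times. It is therefore closed, and hence null-homotopic. Thus the lift $\widetilde\Lambda\to\widetilde T_0$ to universal covers is injective on vertices.

The $c$-edges make $\widetilde S_0$ and $\widetilde T_0$ into trees of spaces. The map $g$ is injective on the edges leaving each vertex. By the previous paragraph, the induced map of trees is locally injective, and so injective. Hence $\widetilde S_0\to\widetilde T_0$ is injective on the $1$-skeleton.

Now regard $\widetilde S$ and $\widetilde T$ as trees of spaces, whose edges are the strips covering the bands. Distinct strips are attached to $\widetilde S_0$ along distinct lines, and these map to distinct lines in $\widetilde T_0$. So this map of trees is also locally injective, hence injective. Therefore $\widetilde S\to\widetilde T$ is injective on vertices, and $g$ is $\pi_1$-injective.

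\emph{Suppose $p$ and $q$ are not separated.} View $M$ as $\R\PP^2$ blown up at the points whose flats lie in $\G$. Choose a disc which misses the $c_i$ and has $p,q$ in its interior. Removing small discs around $p$ and $q$ leaves a pair of pants $P\subset M$. Its fundamental group is generated by loops $\alpha$ and $\beta$ around $p$ and $q$.

The preimage of $P$ in $S$ consists of two copies of $P$, and loops in them cross no $c_i$. For each copy, $g$ sends $\alpha$ to a non-trivial element of $\mathsf F_m\times1$, and $\beta$ to a non-trivial element of $1\times\mathsf F_m$. So both lifts of $\gamma=[\alpha,\beta]$ bound discs in $T$. Together with the annulus over $\gamma$ in the mapping cylinder of $S\to M$, these discs give a map $\sigma:S^2\to X$. We show that $\sigma$ is essential.

Let $G_p$ and $G_q$ be the flats of $p$ and $q$. Each of $X_{G_p}$ and $X_{G_q}$ is a rose with one band attached, so its fundamental group contains $\mathsf F_m$. The projection $X\to X_{G_p}\times X_{G_q}$ therefore shows that $\alpha$ and $\beta$ generate $\Z^2$ in $\pi_1(X)$.

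Let $\widehat P$, $\widehat M$ and $\widehat T$ be the preimages of $P$, $M$ and $T$ in the universal cover $\widetilde X$. Each component of $\widehat P$ is the universal abelian cover of $P$, so a lift $\widehat\gamma$ of $\gamma$ is non-zero in $H_1(\widehat P)$. All boundary components of $\widehat P$ are lines. By Mayer--Vietoris, $\widehat\gamma$ is therefore non-zero in $H_1(\widehat M)$. Finally, consider
\[
H_2(\widetilde X)\longrightarrow H_2(\widetilde X,\widehat T)\cong H_1(\widehat M),
\]
where the second map is the Thom isomorphism. It takes a lift of $\sigma$ to $\widehat\gamma$. Hence $\pi_2(X)\ne0$.
\end{proof}

\end{document}
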